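# A short proof that uncountably many Cantor sets in ℝ³ share the complementary group of any given one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garity and Repovš proved that if a Cantor set $C\subset\mathbb R^3$ satisfies a condition on local genus, then uncountably many inequivalent Cantor sets have complements with the same fundamental group as $\mathbb R^3\setminus C$. We give a short self-contained proof. It does not use local genus, and it applies to every Cantor set.

## 1. Introduction

Two Cantor sets in $\mathbb R^3$ are *equivalent* if a homeomorphism of $\mathbb R^3$ carries one onto the other.

**Theorem.** *For every Cantor set $C\subset\mathbb R^3$ there are uncountably many pairwise inequivalent Cantor sets in $\mathbb R^3$ whose complements have fundamental group isomorphic to $\pi_1(\mathbb R^3\setminus C)$.*

### Previous results

Wild Cantor sets with simply connected complement were constructed by Kirkor [Ki], DeGryse and Osborne [DO], and Skora [Sk]. Garity, Repovš and Željko [GRZ] found uncountably many inequivalent ones, distinguished by local genus. Further uncountable families were distinguished by geometric index in [GRWZ] and [GRW]. These results give the Theorem when the group is trivial.

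Garity and Repovš [GR, Theorem 1.4] proved the Theorem under the hypothesis that, for some integer $N\ge3$, only finitely many points of $C$ have local genus $N$. I know of no other proof of their result. Their proof uses:

- the family of [GRZ], with the exact local genus computed at a dense set of points;
- Željko's addition theorem for local genus [Ze];
- a wedge operation on Cantor sets, analysed through a decomposition space;
- modifications of defining sequences that control local genus in a wedge.

### What is new

The proof below uses none of these ingredients. It also removes the hypothesis on $C$, which answers Questions 8.2 and 8.4 of [GR]. There are two simplifications.

First, a single example replaces the uncountable family. Call a loop *essential* in a space if it is not null-homotopic there.

**Proposition.** *There are a Cantor set $X$ and an open set $U$, with $X\subset U\subset\mathbb R^3$, such that*

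1. *$\mathbb R^3\setminus X$ is simply connected;*
2. *every neighbourhood of every point of $X$ contains a loop of $U\setminus X$ that is essential in $U\setminus X$.*

In Section 2 we put $X$ beside $C$ and add small straight Cantor sets that accumulate on a closed set $K\subset X$. The group does not change, and the embedding remembers $K$.

Second, Section 3 constructs $X$ from scratch by two local moves on graphs. On fundamental groups, one move is an amalgamated product and the other is an HNN extension. Property (2) then follows without any cut-and-paste argument. Some example of this kind is unavoidable, since the Theorem for a tame $C$ already asserts that wild Cantor sets with simply connected complement exist.

No result about wild Cantor sets is quoted in the proof. The tools are textbook ones, chiefly van Kampen's theorem, general position, regular neighbourhoods, and the following two facts [LS, §IV.2].

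- Both factors embed in a free product amalgamated over a common subgroup.
- If $u,v\in G$ have infinite order, then $G$ embeds in the HNN extension $\langle G,b\mid bub^{-1}=v\rangle$, and $b$ has infinite order there.

### Sources of ideas

Garity and Repovš observed that adding a distant Cantor set with simply connected complement preserves the group [GR, §2]. Chains of genus two handlebodies were used by Skora [Sk] and in [GRZ]. Our clasp is the one in Alexander's horned sphere. Local simple connectivity of the complement as a test for tameness goes back to Bing [Bi]. Countable orders were coded by Cantor sets in $\mathbb R^3$ by Gartside and Kovan-Bakan [GK].

## 2. The Proposition implies the Theorem

**Lemma 1.** *Let $W\subset\mathbb R^3$ be open and connected. Let $B_i\subset W$ be disjoint closed round balls, only finitely many of which meet any compact subset of $W$. Let $Z_i\subset\operatorname{int}B_i$ be compact sets with $B_i\setminus Z_i$ simply connected. Then $\pi_1(W\setminus\bigcup Z_i)\cong\pi_1(W)$.*

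*Proof.* Both spaces are obtained from $W\setminus\bigcup\operatorname{int}B_i$ by attaching simply connected pieces along the spheres $\partial B_i$. By van Kampen's theorem, attaching finitely many such pieces does not change $\pi_1$. Any loop or homotopy meets only finitely many of them. ∎

If a Cantor set $T$ lies in a line $L$, and $V$ is a round ball centred on $L$, then
$$V\setminus T\ \text{ is simply connected.}\tag{$*$}$$
Indeed, any loop in $V\setminus T$ can be pushed off $L$. The group $\pi_1(V\setminus L)$ is generated by a small circle around $L$, and we can choose this circle to bound a disc through a gap of $T$.

**The invariant.** Call a point of a Cantor set $Y$ *good* if it has arbitrarily small open neighbourhoods $V\subset\mathbb R^3$ with $V\setminus Y$ simply connected. Let $E(Y)$ be the boundary, in $Y$, of the set of good points. It is a compact metric space, and equivalent Cantor sets have homeomorphic spaces $E(Y)$.

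**The examples.** Translate $X$ and $U$ so that $X$ lies in the interior of a closed round ball disjoint from $C$. This ball minus $X$ is a deformation retract of $\mathbb R^3\setminus X$, so it is simply connected. By Lemma 1, the open set $W=\mathbb R^3\setminus(C\cup X)$ has the same fundamental group as $\mathbb R^3\setminus C$.

Let $K\subset X$ be nonempty and closed. Choose a sequence $(q_i)$ in $K$ all of whose tails are dense in $K$. Since $C\cup X$ is nowhere dense, we can successively choose disjoint closed round balls $B_i\subset W$, with $B_i$ contained in the $1/i$-neighbourhood of $q_i$. These balls accumulate exactly on $K$. Let $T_i\subset\operatorname{int}B_i$ be a Cantor set on a diameter of $B_i$, and put
$$C_K=C\cup X\cup\bigcup_i T_i .$$

This set is compact and has no isolated points. Each $T_i$ is clopen in it, so any connected subset lies in one $T_i$ or in $C\cup X$, and is a point. Thus $C_K$ is a Cantor set. By $(*)$ and Lemma 1,
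$$\pi_1(\mathbb R^3\setminus C_K)\cong\pi_1(W)\cong\pi_1(\mathbb R^3\setminus C).$$

**Their invariants.** We determine the good points of $C_K$.

- The set $C$ is clopen in $C_K$, so a point of $C$ is good in $C_K$ exactly when it is good in $C$.
- Every point of every $T_i$ is good, by $(*)$.
- No point $x\in X$ is good. Let $V\subset U$ be an open neighbourhood of $x$, and take a loop in $V$ as in (2). Only finitely many $B_i$ come near this loop, so a small perturbation moves it off all the $T_i$. It then lies in $V\setminus C_K$, and it is essential even in the larger set $U\setminus X$.

The boundary in $C_K$ of the open set $\bigcup T_i$ is $K$. Therefore
$$E(C_K)=E(C)\sqcup K,$$
and $K$ is clopen in $E(C_K)$.

**Counting.** A compact metric space has only countably many clopen subsets, since each is a finite union of members of a countable base. Hence the sets $K$ for which $C_K$ lies in a given equivalence class have only countably many homeomorphism types.

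But $X$ has closed subsets of uncountably many homeomorphism types. Every compact zero-dimensional metrizable space embeds in a Cantor set. This applies to the ordinal intervals $[0,\omega^\alpha]$ with $\alpha$ countable. No two of these are homeomorphic, because the $\alpha$-th derived set of $[0,\omega^\alpha]$ is a single point.

So the sets $C_K$ fall into uncountably many equivalence classes. ∎

## 3. Proof of the Proposition

Graphs and balls in this section are piecewise linear. An *eyeglass* is a graph consisting of two disjoint circles, its *rings*, joined by an arc, its *bridge*. The letter $\Gamma$ always denotes a finite disjoint union of eyeglasses in $\mathbb R^3$.

A *meridian* of an edge is the boundary of a small disc that crosses the edge once. It is well defined up to orientation and free homotopy in the complement of the graph. We use two standard facts.

- Meridians normally generate $\pi_1(\mathbb R^3\setminus\Gamma)$. To see this, make a null-homotopy in $\mathbb R^3$ transverse to $\Gamma$.
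- If $N$ is a regular neighbourhood of $\Gamma$, then $N\setminus\Gamma\cong\partial N\times[0,1)$.

Let $\Gamma_0$ be a planar eyeglass with its rings side by side. Let $U$ be the interior of a regular neighbourhood of $\Gamma_0$. Call $\Gamma\subset U$ *admissible* if

- **(A1)** every meridian has infinite order in $\pi_1(U\setminus\Gamma)$;
- **(A2)** every meridian of a bridge is null-homotopic in $\mathbb R^3\setminus\Gamma$.

The graph $\Gamma_0$ is admissible. For (A1), $U\setminus\Gamma_0$ is the product of a closed genus two surface with an open interval. The three meridians are essential curves on this surface, whose group is torsion-free. For (A2), the meridian of the bridge lies on a sphere that surrounds one ring and meets $\Gamma_0$ in a single point.

We shall define two moves that preserve admissibility. One turns rings into parts of bridges, which kills their meridians in the complement in $\mathbb R^3$. The other cuts bridges into short pieces.

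### 3.1. Two moves from one model

View $S^3$ as the join of two circles $A$ and $A'$, which form a Hopf link. Let $H$ be the eyeglass consisting of $A$, $A'$ and one segment of the join. Then
$$S^3\setminus H=F\times(0,1),$$
where $F$ is the torus $A\times A'$ minus a point. The group of this space is free on the two standard curves $a,b$ of the torus. We name them so that $a$ is a meridian of $A$ and $b$ is a meridian of $A'$.

Remove from $S^3$ the interior of a small ball around a point $y\in H$. What remains is a ball $D$. The space $D\setminus H$ is a deformation retract of $S^3\setminus H$, so its group is also free on $a,b$. Put $P=\partial D\setminus H$. We use two choices of $y$.

**The clasp: $y$ is an interior point of the bridge.** Then $H\cap D$ consists of two linked rings, each joined to $\partial D$ by a stalk. The surface $P$ is an annulus. Its core goes around the puncture of $F$, so it represents $[a,b]$.

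**The lasso: $y$ is the vertex on $A$.** Then $H\cap D$ consists of an arc, namely the rest of $A$, and the ring $A'$, which encircles the arc and is joined to $\partial D$ by a stalk. The surface $P$ is a sphere with three punctures. Take the removed ball to be a short piece of a thin tube around $A$. Retracting its two punctured end discs to their rims identifies $P$, up to homotopy, with $F$ cut open along the curve $a$. Hence $\pi_1(P)$ is freely generated by two loops, one around each end of the arc, that represent $a$ and $bab^{-1}$.

Now let $x\in\Gamma$, and let $B\subset U$ be a small ball around $x$, so that $(B,\Gamma\cap B)$ is a cone with apex $x$. A *move* replaces $(B,\Gamma\cap B)$ by a copy of $(D,H\cap D)$ with the same endpoints on $\partial B$.

- **Clasp move.** Here $x$ is an interior point of a bridge, and we insert the clasp. The eyeglass becomes two eyeglasses, whose bridges extend the two halves of the old bridge.
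- **Lasso move.** Here $x$ is a vertex, and we insert the lasso. Join its arc to the cut end of the bridge and to one cut end of the ring. Join its stalk to the other cut end of the ring. The result is again an eyeglass. Its bridge follows the old bridge, passes through the new ring, runs around the old ring, and ends on the new ring.

In both moves the new rings lie in $B$.

**Lemma 2.** *Let $\Gamma$ be admissible, and let $\Gamma'$ be obtained from it by a move in $B$. Let $\gamma$ be a loop that misses $\Gamma\cup B$.*

- *(a) If $\gamma$ is null-homotopic in $\mathbb R^3\setminus\Gamma$, then it is null-homotopic in $\mathbb R^3\setminus\Gamma'$.*
- *(b) If $\gamma$ lies in $U$ and is essential in $U\setminus\Gamma$, then it is essential in $U\setminus\Gamma'$.*
- *(c) $\Gamma'$ is admissible.*

*Proof.* Let $W$ be $\mathbb R^3$ or $U$, and put $G=\pi_1(W\setminus\Gamma)$ and $G'=\pi_1(W\setminus\Gamma')$. Radial retraction from $x$ identifies $G$ with the group of $W\setminus(\Gamma\cup\operatorname{int}B)$. We obtain $W\setminus\Gamma'$ from this space by attaching $D\setminus H$ along $P$. Van Kampen's theorem gives
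$$G'=\langle G,a,b\mid m=[a,b]\rangle$$
for a clasp move, and
$$G'=\langle G,a,b\mid u=a,\ v=bab^{-1}\rangle=\langle G,b\mid bub^{-1}=v\rangle$$
for a lasso move. Here $m,u,v\in G$ are represented by meridians of $\Gamma$. The natural map $G\to G'$ sends the class of $\gamma$ to the class of $\gamma$. Taking $W=\mathbb R^3$ proves (a).

Now take $W=U$. By (A1), $m,u,v$ have infinite order. So $G'$ is either an amalgamated product of $G$ and the free group $\langle a,b\rangle$ over $\mathbb Z$, or an HNN extension of $G$. Thus $G\to G'$ is injective, which proves (b). It also follows that the meridians of the new rings have infinite order in $G'$. These are $a$ and $b$ for the clasp, and $b$ for the lasso.

Every other edge of $\Gamma'$ shares an arc outside $B$, and hence a meridian, with an edge of $\Gamma$. Injectivity therefore gives (A1) for $\Gamma'$. Every bridge of $\Gamma'$ shares such an arc with a bridge of $\Gamma$, so (a) gives (A2). ∎

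### 3.2. The Cantor set

Let $N_0\subset U$ be a regular neighbourhood of $\Gamma_0$. Suppose that an admissible graph $\Gamma_n$ and a regular neighbourhood $N_n\subset U$ of it have been chosen. Make the following moves, all in balls of diameter less than $2^{-n}$ inside $\operatorname{int}N_n$. Within each step, take the balls to be disjoint.

1. Make a lasso move at every vertex of $\Gamma_n$, and call the result $\Gamma_n'$. Every ring of $\Gamma_n'$ lies in one of the balls. *All of $\Gamma_n$ outside the balls now lies on bridges.*
2. Choose finitely many interior points on each bridge of $\Gamma_n'$, at least one per bridge, that divide it into arcs of length less than $2^{-n}$. Make a clasp move at each of these points, and call the result $\Gamma_{n+1}$.

By Lemma 2(c), every graph that occurs is admissible. Each component of $\Gamma_{n+1}$ lies in the union of one short arc and the two balls at its ends, so it has diameter less than $3\cdot2^{-n}$. Choose a regular neighbourhood $N_{n+1}\subset\operatorname{int}N_n$ of $\Gamma_{n+1}$ whose components satisfy the same bound.

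Each component of $N_n$ contains at least two components of $N_{n+1}$, and the diameters tend to zero. Hence
$$X=\bigcap_n N_n$$
is a Cantor set in $U$. Any compact set that misses $X$ misses $N_n$ for all large $n$.

**Proof of (1).** A loop $\gamma$ in $\mathbb R^3\setminus X$ misses some $N_n$. Delete from $\mathbb R^3\setminus\Gamma_n$ the interiors of the balls used in step 1. What is left is a deformation retract of $\mathbb R^3\setminus\Gamma_n$, so in it $\gamma$ is homotopic to a product of conjugates of meridians of $\Gamma_n$.

After step 1, each of these meridians is a meridian of a bridge of $\Gamma_n'$. By (A2), $\gamma$ is null-homotopic in $\mathbb R^3\setminus\Gamma_n'$. By Lemma 2(a), it is null-homotopic in $\mathbb R^3\setminus\Gamma_{n+1}$. The product structure on $N_{n+1}\setminus\Gamma_{n+1}$ lets us push the null-homotopy out of $\operatorname{int}N_{n+1}$, which contains $X$.

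**Proof of (2).** Any neighbourhood of a point of $X$ contains a component of some $N_n$. Let $\mu$ be a meridian of $\Gamma_n$ on the boundary of that component. It misses $X$, and by (A1) it is essential in $U\setminus\Gamma_n$. All later moves take place in $\operatorname{int}N_n$. By Lemma 2(b), $\mu$ is therefore essential in $U\setminus\Gamma_k$ for every $k\ge n$.

A null-homotopy of $\mu$ in $U\setminus X$ would miss $N_k$, and hence $\Gamma_k$, for large $k$. So $\mu$ is essential in $U\setminus X$. ∎

This completes the proof of the Theorem.

## 4. Complements

**Continuum many classes.** The number of equivalence classes in the Theorem is exactly $2^{\aleph_0}$. There are only that many compact subsets of $\mathbb R^3$. For the lower bound, the counting argument of Section 2 needs $2^{\aleph_0}$ homeomorphism types of $K$. Their existence is classical (see [Re]), and here is a proof.

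For $n\ge1$, let $K_n$ be a Cantor set with a copy of $[0,\omega^n]$ attached by its top point. For an infinite set $S$ of positive integers, let $K_S$ be the one-point compactification of $\bigsqcup_{n\in S}K_n$. It is compact, metrizable and zero-dimensional. Let $R$ be the subspace of points that have a countable neighbourhood, and let $R^{(j)}$ be the $j$-th derived set of the space $R$.

The attaching point of $K_n$ lies in the closure of $R^{(j)}$ exactly when $j<n$. The point at infinity lies in all these closures, and the other points of $K_S\setminus R$ lie in none. So the topology of $K_S$ determines $S$.

**Examples from which $C$ does not split off.** In the examples of [GR], the copy of $C$ cannot be separated from the rest by disjoint balls. To obtain this here, choose the balls $B_i$ to accumulate on one point of $C$ as well as on $K$. Lemma 1 still applies. The invariant of the new Cantor set lies in $C\cup X$ and meets $X$ in $K$. So $K$ is still clopen in it, and the count is unchanged.

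**Rigidity.** The sets $C_K$ are not rigid. The rigid examples that [GR] obtains for certain special $C$ form a separate corollary there, which we do not reprove.
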